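\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\thetable}{\Roman{table}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\tr}{tr}

\title{Heavy Vector Boson Dark Matter From Trinification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $T$-odd gauge boson of the $SU(3)_C\times SU(3)_L\times SU(3)_R$ trinification model can be a thermal dark matter (DM) candidate far above the limit of 900 GeV previously found for it, with no new fields. We construct a Higgs potential for three bi-triplets and one bi-sextet, and prove that its tree-level global minimum breaks the gauge group to $SU(3)_C\times U(1)_{em}$ and preserves $T$ parity. In this vacuum the DM annihilates through a Higgs resonance into doubly charged scalars. The observed abundance is obtained for every DM mass from 5 TeV to 25 TeV, with vector-like quarks of up to 36 TeV and in agreement with direct detection and LHC limits. The resonance must lie within a few percent of threshold at 5 TeV and within one percent at 25 TeV. We also derive a sum rule which limits the DM mass to 57 TeV for any scalar masses, widths and mixings, at leading order in the gauge coupling and for standard freeze-out without co-annihilation.
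\end{abstract}

\section{Introduction}

Trinification, the gauge theory of $SU(3)_C\times SU(3)_L\times SU(3)_R$ \cite{DGG,BHP}, quantizes electric charge without inducing proton decay through its gauge bosons. It can therefore be broken at a low scale if the three gauge couplings are not required to be equal \cite{PSV}. Babu, Jana and Thapa \cite{BJT} observed that, with bi-triplet and bi-sextet Higgs fields, the breaking can respect the parity
\begin{equation}
T=\mathrm{diag}(-1,-1,1)_L\times \mathrm{diag}(-1,-1,1)_R\times(-1)^{2S},
\end{equation}
where $S$ is the spin. All Standard Model (SM) particles are even, while the neutral gauge boson $X\equiv W_{7R}$ is odd and may be the dark matter (DM). From its relic abundance they obtained upper limits of 900 GeV on its mass $M$ and 4.5 TeV on the vector-like quark masses. They also concluded that $X$ cannot be the DM unless the vacuum expectation values (VEVs) are hierarchical.

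The purpose of this paper is to find out how heavy $X$ can be in the same model. The relic calculation of Ref.~\cite{BJT} takes the doubly charged scalar $\delta^{++}$ to be heavier than $X$ and switches off Higgs mixing, which removes resonant annihilation. We find, however, that a stable vacuum puts an upper limit on the mass of $\delta^{++}$. Once this particle is lighter than $X$, the process $XX\to h_R\to\delta^{++}\delta^{--}$ is open, with $h_R$ one of the Higgs bosons that give $X$ its mass. Our main result is that the largest DM mass compatible with standard freeze-out of $XX$ pairs satisfies
\begin{equation}
25~\text{TeV}\;\lesssim\;M_{\max}\;\lesssim\;57~\text{TeV}.
\label{eq:main}
\end{equation}
The lower number comes from an explicit model with VEVs in the ratio $1:2:3$. The upper number comes from a sum rule that depends only on the gauge coupling and the Higgs representations.

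The construction needs control of the vacuum. Ref.~\cite{BJT} found local minima for one bi-triplet and the bi-sextet with the electroweak symmetry unbroken, and gave necessary conditions for boundedness. We prove global minimality in all 63 complex scalar directions, with electroweak breaking included.

Several related results should be mentioned. The $SU(2)_N$ vector DM of $E_6$ was found to lie below about 1 TeV \cite{DCM}. Dong and Huong \cite{DH} obtained 2.5 TeV for a weak doublet vector in a 3-3-1-1 model derived from trinification. Resonant annihilation is a standard mechanism \cite{GS,GG}, and it has been studied in detail for the vector of a hidden $U(1)$ \cite{DG,DGP,SDM}. There the gauge coupling is free, and a recent analysis finds viable masses of 1--10 TeV \cite{Chen}. Mass limits from unitarity are given in Refs.~\cite{GK,ESW}. Diagonalizing a tensor Higgs field to minimize its potential goes back to Li \cite{Li}, and writing a potential as a sum of squares is a familiar device (see Ref.~\cite{YZ} for a recent example). What we add is the global vacuum of this model, the sum rule limit, and the resulting range (\ref{eq:main}).

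In Sec.~\ref{sec:model} we present the model and establish its vacuum. Sec.~\ref{sec:LHC} deals with collider limits. In Sec.~\ref{sec:DM} we derive both sides of Eq.~(\ref{eq:main}), and Sec.~\ref{sec:con} has our conclusions. The scalar spectrum is worked out in the Appendix. Our numerical results are evaluations of the closed formulas shown.

\section{Multi-TeV Trinification Model}\label{sec:model}

The field content is that of Ref.~\cite{BJT}. Each family contains, besides the SM fermions, a $T$-even neutrino $\nu^c$ and three $T$-odd fields: a vector-like quark $D$, a vector-like lepton doublet $E$ and a singlet $N$. The scalars are three bi-triplets $(\Phi_n)_i^\alpha\sim(1,3,3^*)$ and a bi-sextet $\chi_{ij}^{\alpha\beta}\sim(1,6,6^*)$. Latin indices belong to $SU(3)_L$ and Greek indices to $SU(3)_R$, and $\chi^{ij}_{\alpha\beta}=(\chi_{ij}^{\alpha\beta})^*$. We write $\Phi\equiv\Phi_3$. The nonzero VEVs will be
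\begin{equation}
\langle\Phi_3^3\rangle=V_n,\quad
\langle\chi_{33}^{33}\rangle=V_N,\quad
\langle\chi_{33}^{22}\rangle=V_\nu,\quad
\langle(\Phi_1)_1^1\rangle=\langle(\Phi_2)_2^2\rangle=\frac{v}{\sqrt2},
\label{eq:vevs}
\end{equation}
where $\Phi_3^3$ is the $(3,3)$ entry of $\Phi$ and $v=174$ GeV. They leave $SU(3)_C\times U(1)_{em}$ and $T$ unbroken. An alignment of this kind was suggested in Ref.~\cite{BJT} and assumed in Ref.~\cite{DH}. Here it will follow from the potential.

\subsection{Fermion masses}

Let $Y_{qn}$, $Y_{\ell n}$ and $y_\ell$ be the Yukawa matrices of $\Phi_n$ and $\chi$, normalized as in Ref.~\cite{BJT}. With Eq.~(\ref{eq:vevs}) the up quark and Dirac neutrino masses come from $\Phi_1$, and the down quark and charged lepton masses from $\Phi_2$. They are thus independent of the heavy masses, which up to signs are
\begin{equation}
M_D=Y_{q3}V_n,\qquad M_E=Y_{\ell3}V_n,\qquad M_N=y_\ell V_N,\qquad M_{\nu^c}=y_\ell V_\nu .
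\end{equation}

\subsection{Gauge boson sector}

For $v\to0$ the relevant gauge boson masses are \cite{BJT}
\begin{align}
M^2&=g_R^2\left[\tfrac12V_n^2+(V_N-V_\nu)^2\right], &
M_{W_{6R}}^2&=g_R^2\left[\tfrac12V_n^2+(V_N+V_\nu)^2\right],\nonumber\\
M_{V_R^\pm}^2&=g_R^2\left[\tfrac12V_n^2+V_N^2\right], &
M_{V_L}^2&=g_L^2\left[\tfrac12V_n^2+V_N^2+V_\nu^2\right]
\label{eq:gauge}
\end{align}
in the $T$-odd sector, and $M_{W_R}=g_RV_\nu$. The two $Z'$ bosons have the mass matrix $2(V_n^2+4V_N^2)w_1w_1^T+8V_\nu^2w_2w_2^T$, where $w_1^2=w_2^2=(g_L^2+g_R^2)/3$ and $w_1\!\cdot\! w_2=g_L^2/3-g_R^2/6$. Hence $X$ is the lightest odd gauge boson whenever $V_\nu<2V_N$.

The coupling $g_R$ is fixed by $\alpha_R^{-1}=\frac34\alpha_Y^{-1}-\frac14\alpha_L^{-1}$. One-loop SM running from $\alpha_Y^{-1}(m_Z)=98.35$ and $\alpha_L^{-1}(m_Z)=29.59$ gives $g_R^2=0.208$ and $g_L^2=0.383$ at 50 TeV. We use these values throughout, since $g_R$ changes by less than 2\% between 10 and 100 TeV.

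The couplings of $XX$ to a single scalar follow from replacing $V_k\to V_k+h_k/\sqrt2$ in $M^2$, for $k=n,N,\nu$:
\begin{equation}
{\cal L}\supset\tfrac12\,(c\cdot h)\,X_\mu X^\mu,\qquad
c=\sqrt2\,g_R^2V_n\left(\tfrac12,\;a,\;-a\right),\qquad a\equiv\frac{V_N-V_\nu}{V_n}.
\label{eq:c}
\end{equation}
The length of $c$ does not depend on how the scalars mix. We write it as
\begin{equation}
|c|^2=4g_X^2M^2,\qquad g_X^2=\frac{g_R^2}{4}\,\frac{1+8a^2}{1+2a^2}<g_R^2 .
\label{eq:gX}
\end{equation}

\subsection{Higgs potential analysis}

We regard $\Phi$ as a vector in $\mathbb C^9$ with index $(i\alpha)$, and $\chi$ as a symmetric $9\times9$ matrix with indices $(i\alpha),(j\beta)$. The symbol $|\cdot|^2$ includes a sum over all free indices. Define
\begin{align}
F_\Phi&=|\Phi|^2-V_n^2, & F_\chi&=|\chi|^2-V_N^2-V_\nu^2,\nonumber\\
C&=\chi\,\Phi^*-V_N\Phi, & e_2&=\tfrac12\left[|\chi|^4-\tr(\chi\chi^\dagger\chi\chi^\dagger)\right].
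\end{align}
We take the renormalizable, gauge invariant potential $V=V_1+V_2+V_3$, where
\begin{align}
V_1={}&\lambda_\Phi F_\Phi^2+\lambda_\chi F_\chi^2+\lambda_C|C|^2-2\mu\,\mathrm{Re}(\Phi^\dagger C)
+\kappa\left[e_2-V_N^2V_\nu^2-V_N^2F_\chi\right],\label{eq:V1}\\
V_2={}&\frac{\lambda_B}{2}\left|\Phi_i^\alpha\chi_{jl}^{\beta\gamma}-\Phi_j^\alpha\chi_{il}^{\beta\gamma}\right|^2
+\frac{\lambda_G}{2}\left|\chi_{ik}^{\alpha\beta}\chi_{jl}^{\gamma\delta}-\chi_{jk}^{\alpha\beta}\chi_{il}^{\gamma\delta}\right|^2,\label{eq:V2}\\
V_3={}&\lambda_u\left|(\Phi_1)_i^\alpha\chi^{jk}_{\alpha\beta}\right|^2
+\lambda_u\left|(\Phi_1)_i^\alpha\chi^{ij}_{\beta\gamma}\right|^2
+\lambda_d\left|\epsilon^{ijk}\epsilon_{\alpha\beta\gamma}(\Phi_1)_i^\alpha\Phi_j^\beta-V_n(\Phi_2^*)^k_\gamma\right|^2\nonumber\\
&+\lambda_H\left(|\Phi_1|^2+|\Phi_2|^2-v^2\right)^2 .\label{eq:V3}
\end{align}
All the $\lambda$'s and $\kappa$ are positive, and
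\begin{equation}
\mu=\kappa V_N\Delta/V_n^2,\qquad \Delta\equiv V_\nu^2-V_N^2 .
\end{equation}
The $\kappa$ term gives $\delta^{++}=\chi_{33}^{11}$ its mass. Neither it nor the $\mu$ term has a definite sign, so the minimum of $V$ cannot be read off directly.

\subsubsection{Sufficient conditions for the global minimum}

Introduce the quantities
\begin{align}
U_0&=\kappa V_N^2V_\nu^2+\frac{\kappa^2V_N^4}{4\lambda_\chi}, &
p&=V_n^2-\sqrt{\frac{U_0+\mu^2V_n^2/\lambda_C}{\lambda_\Phi}},\nonumber\\
d_0&=\frac{|\mu|}{\lambda_C}+\sqrt{\frac{\mu^2}{\lambda_C^2}+\frac{U_0}{\lambda_Cp}}, &
K&=\lambda_Cp+\kappa\Delta-\frac{\mu^2}{\lambda_\Phi}-\kappa\Big(1+\frac{\kappa}{4\lambda_\chi}\Big)(2V_N+d_0)^2 .
\end{align}
We now show that if
\begin{equation}
p>0\quad\text{and}\quad K>0,
\label{eq:suff}
\end{equation}
\emph{then $V\ge0$ for all field values, and $V=0$ only on the gauge orbit of Eq.~(\ref{eq:vevs}).} As $\kappa\to0$ one has $p\to V_n^2$ and $K\to\lambda_CV_n^2$, so the conditions can be met for any positive $V_n$, $V_N$ and $V_\nu$.

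\paragraph{Reduction to three variables.}
A complex symmetric matrix has a Takagi decomposition $\chi=\sum_{k=1}^9q_k\,t_kt_k^T$, with $q_k\ge0$ and orthonormal vectors $t_k$ \cite{HJ}. Write $\Phi=\sum_k(\xi_k+i\zeta_k)t_k$ with real coefficients. Then $\chi\Phi^*=\sum_kq_k(\xi_k-i\zeta_k)t_k$, and
\begin{gather}
\lambda_C|C|^2-2\mu\,\mathrm{Re}(\Phi^\dagger C)=\sum_k\left[\xi_k^2f(q_k)+\zeta_k^2f(-q_k)\right],\label{eq:tak}\\
f(q)\equiv\lambda_C(q-V_N)^2-2\mu(q-V_N).\nonumber
\end{gather}
Let $q$ be any one of the numbers $\pm q_k$ at which $f$ is smallest. Put $\phi=|\Phi|$ and $r^2=|\chi|^2-q^2\ge0$. The sum in Eq.~(\ref{eq:tak}) is at least $\phi^2f(q)$. Moreover $e_2=\sum_{k<l}q_k^2q_l^2=q^2r^2+e_2'$, where $e_2'\ge0$ is the same sum over the other eight singular values. Therefore $V_1\ge U+\kappa e_2'$, with
\begin{equation}
U(\phi,q,r)=\lambda_\Phi F_\Phi^2+\lambda_\chi F_\chi^2+\phi^2f(q)+\kappa\left[q^2r^2-V_N^2V_\nu^2-V_N^2F_\chi\right].
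\label{eq:U}
\end{equation}

\paragraph{Minimum of $U$.}
Suppose that $U\le0$. Dropping $q^2r^2$ and minimizing over $F_\chi$ gives
\begin{equation}
\lambda_\Phi F_\Phi^2+\phi^2f(q)\le U_0 .
\end{equation}
Since $f\ge-\mu^2/\lambda_C$, this requires $\phi^2\ge p$. It then requires $f(q)\le U_0/p$, so that $d\equiv q-V_N$ obeys $|d|\le d_0$. Next, the bracket in Eq.~(\ref{eq:U}) equals $u(F_\chi+\Delta-u)$, where $u=q^2-V_N^2=d(2V_N+d)$. Using the definition of $\mu$ and completing squares, we obtain the identity
\begin{align}
U={}&\lambda_\Phi\Big(F_\Phi-\frac{\mu d}{\lambda_\Phi}\Big)^2+\lambda_\chi\Big(F_\chi+\frac{\kappa u}{2\lambda_\chi}\Big)^2\nonumber\\
&+d^2\left[\lambda_C\phi^2+\kappa\Delta-\frac{\mu^2}{\lambda_\Phi}-\kappa\Big(1+\frac{\kappa}{4\lambda_\chi}\Big)(2V_N+d)^2\right].
\label{eq:Usq}
\end{align}
The last bracket is at least $K>0$. Thus $U\le0$ forces $d=F_\Phi=F_\chi=0$, and then $U=0$. It follows that $V_1\ge0$. As $V_2$ and $V_3$ are sums of squares, $V\ge0$.

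\paragraph{The zeros of $V$.}
If $V=0$, the previous step applies to every allowed choice of $q$. Hence $V_N$ is the only one of the values $\pm q_k$ that minimizes $f$, and saturating the bound on Eq.~(\ref{eq:tak}) gives $C=0$. Also $e_2'=0$ and $r=V_\nu$, so the nonzero singular values of $\chi$ are $V_N$ and $V_\nu$.

The vanishing of the $\lambda_B$ term says that every $SU(3)_L$ index of $\Phi$ and $\chi$ points along one common vector. A gauge transformation then brings the fields to the form $\Phi_i^\alpha=V_n\delta_i^3\delta^\alpha_3$ and $\chi_{ij}^{\alpha\beta}=\delta_i^3\delta_j^3S^{\alpha\beta}$. The condition $C=0$ gives $S^{\alpha3}=V_N\delta^\alpha_3$. The remaining symmetric $2\times2$ block of $S$ has rank one, and $SU(2)_R$ rotates it to $\mathrm{diag}(0,V_\nu)$.

Finally, the $\lambda_u$ terms remove the last two columns and the last row of $\Phi_1$. What is left is one doublet, which $SU(2)_L$ rotates to a positive $(\Phi_1)_1^1$. The $\lambda_d$ term then fixes $\Phi_2$, and the $\lambda_H$ term fixes the overall size. This is Eq.~(\ref{eq:vevs}), at which $V$ does vanish, and the proof is complete.

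\subsubsection{A necessary condition and the doubly charged scalar}

The smallness of $\kappa$ is not peculiar to our potential. Take the general potential for $\Phi$ and $\chi$ of Ref.~\cite{BJT}, with real quartic couplings $\lambda_1,\dots,\lambda_{14}$. Restrict it to real $\Phi_3^3=\phi$, $\chi_{33}^{33}=q$ and $\chi_{33}^{22}=r$. Its quartic terms agree with those of $U+(\lambda_8+\lambda_{10})F_\Phi F_\chi$ if
\begin{equation}
\lambda_\Phi=\lambda_6+\lambda_7,\quad \lambda_\chi=\textstyle\sum_{i=1}^5\lambda_i,\quad
\lambda_C=\lambda_9+\lambda_{11},\quad \kappa=-2(\lambda_2+\lambda_5).
\label{eq:dict}
\end{equation}
The coefficients of the remaining terms $\phi^2$, $q^2+r^2$ and $\phi^2q$ are fixed by stationarity at $(V_n,V_N,V_\nu)$, so the two expressions differ by a constant. Relative to that point, the configuration $\phi=q=0$, $r^2=V_N^2+V_\nu^2$ has energy $\lambda_\Phi V_n^4-\kappa V_N^2V_\nu^2$. Since $M_{\delta^{++}}^2=\kappa V_\nu^2$, a global minimum requires
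\begin{equation}
M_{\delta^{++}}\le\sqrt{\lambda_6+\lambda_7}\;\frac{V_n^2}{V_N}.
\label{eq:nec}
\end{equation}
For example, the point BP-II of Ref.~\cite{BJT} has $M_{\delta^{++}}=0.118\,V_N$, while the right-hand side is $0.033\,V_N$. That minimum is therefore only a local one. We have not computed its lifetime.

\subsubsection{A benchmark family}

We choose
\begin{gather}
V_n:V_N:V_\nu=1:2:3,\qquad \kappa=\tfrac1{200},\qquad \lambda_B=\lambda_G=\tfrac1{20},\qquad \lambda_u=\tfrac15,\qquad \lambda_d=1,\nonumber\\
\lambda_\Phi=\frac z4-\frac1{20},\qquad \lambda_\chi=\frac z{12}+\frac1{200},\qquad \lambda_C=\frac{5z}3+\frac1{40},
\label{eq:BP}
\end{gather}
with $\lambda_H$ fixed by the Higgs boson mass. The heavy Yukawa matrices are multiples of the identity, $Y_{q3}=Y_{\ell3}=0.8$ and $y_\ell=0.4$. The free parameters are $V_n$ and $z$, and we shall need only $1.2\le z\le1.6$. Here $a=-1$, so that
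\begin{equation}
M^2=0.312\,V_n^2,\qquad g_X^2=\tfrac34g_R^2=0.156 .
\end{equation}
At $z=1.2$, in units of $V_n$, one finds $U_0=0.181$, $p=0.146$, $d_0=0.81$ and $K=0.19$. Both $p$ and $K$ increase with $z$, so Eq.~(\ref{eq:suff}) holds for the whole family.

Expanding Eq.~(\ref{eq:U}) gives the mass matrix of $(h_n,h_N,h_\nu)$,
\begin{equation}
{\cal M}^2=V_n^2\begin{pmatrix} z-0.2&-0.1&0\\ -0.1&3z+0.13&2z+0.18\\ 0&2z+0.18&3z+0.18\end{pmatrix}.
\label{eq:radial}
\end{equation}
The state $h_R=(h_n-2h_N+2h_\nu)/3$ is an exact eigenvector, with $m_R^2=zV_n^2$. It is parallel to $c$, so it carries the entire coupling (\ref{eq:gX}) and the other two eigenstates do not couple to $XX$. We trade $z$ for the distance of $h_R$ from threshold,
\begin{equation}
m_R^2=4M^2(1+\epsilon_R),\qquad z=1.248\,(1+\epsilon_R).
\end{equation}
The spectrum is listed in Table~\ref{tab:spec}. Every other $T$-odd particle is heavier than $1.4M$, so $X$ is stable and co-annihilation is negligible.

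\begin{table}[t]
\centering
\begin{tabular}{|l|c||l|c|}
\hline
$T$-even & mass$/M$ & $T$-odd & mass$/M$\\ \hline
$W_R^\pm;\ Z'$ & $2.45;\ 3.8,\ 7.2$ & $V_R^\pm,\ V_L,\ W_{6R}$ & $1.73,\ 4.07,\ 4.12$\\
$\nu^c$ & $2.15$ & $D,\ E,\ N$ & $1.43$\\
$\delta^{++}$ & $0.38$ & charged singlet of $\Phi,\chi$ & $5.6$\\
eigenstates of Eq.~(\ref{eq:radial}) & $1.81,\ 2.00,\ 4.59$ & neutral singlets of $\Phi,\chi$ & $3.1,\ 13.2$\\
pseudoscalar of $\Phi,\chi$ & $10.8$ & & \\
non-singlets of $\Phi,\chi$ & $\ge1.44$ & non-singlets of $\Phi,\chi$ & $\ge1.44$\\
heavy states of $\Phi_{1,2}$ & $\ge1.33$ & states of $\Phi_{1,2}$ & $\ge1.60$\\ \hline
\end{tabular}
\caption{New particle masses for Eq.~(\ref{eq:BP}) with $z=1.25$. Singlet refers to $SU(2)_L$.}
\label{tab:spec}
\end{table}

The unbroken parity does not rely on the special form of $V$. The quartic part of $V$ is strictly positive, and the only massless modes are gauge directions. After a sufficiently small change of any of the allowed couplings, the global minimum therefore stays close to the same orbit. By the implicit function theorem it is unique on a slice normal to the orbit. The slice is mapped to itself by $T$ and $U(1)_{em}$, so the shifted minimum preserves both.

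\section{Collider Implications}\label{sec:LHC}

We shall consider $M\ge5$ TeV. The vector-like fermions of Table~\ref{tab:spec} are then above 7 TeV, $W_R$ is above 12 TeV, and the $Z'$ bosons are heavier still. The LHC limits collected in Ref.~\cite{BJT} are about 2 TeV for $D$, 630 GeV for $E$, 4 TeV for $W_R$ and 5 TeV for $Z'$, and they are all satisfied.

The lightest new particle is $\delta^{++}$, with mass $0.38M\ge1.9$ TeV. It decays promptly to same-sign leptons through $y_\ell$. ATLAS excludes such scalars up to 900--1080 GeV, depending on their weak charges, for equal leptonic branching ratios \cite{ATLAS}. A same-sign dilepton resonance would thus be the first collider signal of this scenario. Flavor constraints on the heavy doublets depend on the textures of the light fermion Yukawa matrices. These do not enter the DM calculation, and we do not fit them here.

\section{Vector Boson Dark Matter Phenomenology}\label{sec:DM}

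\subsection{Annihilation cross section and relic abundance}

Let $s=4M^2(1+\epsilon)$ and $x=M/T_\gamma$, where $T_\gamma$ is the temperature. We work in the non-relativistic limit. The scalars in Eq.~(\ref{eq:c}) are the only states that can appear in the $s$ channel at tree level, since the cubic gauge vertex vanishes for two identical fields. Their propagator matrix is
\begin{equation}
{\cal D}(s)=\left[s-{\cal M}^2+i\Pi_{\rm in}(s)+i\Pi_{\rm out}(s)\right]^{-1}.
\end{equation}
The positive semidefinite matrices $\Pi_{\rm in}$ and $\Pi_{\rm out}$ are the absorptive parts due to $XX$ and to all other states. The amplitude for $XX\to f$ is $(\varepsilon_1\!\cdot\!\varepsilon_2)\,c^T{\cal D}A_f$, where the decay amplitudes obey $\sum_f\int d{\rm PS}\,A_fA_f^\dagger=2\Pi_{\rm out}$. At threshold the spin average of $|\varepsilon_1\!\cdot\!\varepsilon_2|^2$ is $1/3$ and the flux factor is $4M^2$, so that
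\begin{equation}
\sigma v_{\rm rel}=\frac{1}{6M^2}\;c^T{\cal D}\,\Pi_{\rm out}{\cal D}^\dagger c .
\label{eq:sv}
\end{equation}

In kinetic equilibrium the yield $Y$ obeys \cite{GG}
\begin{equation}
\frac{d}{dx}\frac1Y=\sqrt{\frac{\pi}{45}}\,g_*^{1/2}M_{\rm Pl}M\,\frac{\langle\sigma v_{\rm rel}\rangle}{x^2}\left(1-\frac{Y_{\rm eq}^2}{Y^2}\right),
\label{eq:boltz}
\end{equation}
with $M_{\rm Pl}=1.22\times10^{19}$ GeV and $Y\ge Y_{\rm eq}\simeq4.1\times10^{-3}x^{3/2}e^{-x}$. The present abundance is $\Omega h^2=2.74\times10^8\,(M/{\rm GeV})\,Y_\infty$. The thermal average is
$\langle\sigma v_{\rm rel}\rangle=(2x^{3/2}/\sqrt\pi)\int_0^\infty d\epsilon\,\sqrt\epsilon\,e^{-x\epsilon}\sigma v_{\rm rel}$.
Doing the integral over $x$ first, we get
\begin{equation}
\int_{x_1}^{x_2}\frac{dx}{x^2}\langle\sigma v_{\rm rel}\rangle
=2\int_0^\infty d\epsilon\;\sigma v_{\rm rel}\left[\erfc\sqrt{x_1\epsilon}-\erfc\sqrt{x_2\epsilon}\,\right]
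\equiv\frac{\pi g_X^2}{3M^2}\,\eta(x_1,x_2).
\label{eq:eta}
\end{equation}
This defines the efficiency $\eta$. If annihilation is effective from $x_1$ to $x_2$, then
\begin{equation}
\Omega h^2=\frac{0.12}{\eta}\left(\frac{M}{123.5~{\rm TeV}\times g_X}\right)^2\frac{10.33}{g_*^{1/2}} ,
\label{eq:omega}
\end{equation}
where 10.33 is the high temperature value of $g_*^{1/2}$ in the SM.

\subsection{A sum rule and the upper limit on the mass}

Adding $\Pi_{\rm in}$ to $\Pi_{\rm out}$ in Eq.~(\ref{eq:sv}) can only increase it, and ${\cal D}(\Pi_{\rm in}+\Pi_{\rm out}){\cal D}^\dagger=\frac i2({\cal D}-{\cal D}^\dagger)$. Hence
\begin{equation}
\sigma v_{\rm rel}\le\frac{\pi}{6M^2}\,\rho(s),\qquad \rho(s)\equiv-\frac1\pi\,{\rm Im}\;c^T{\cal D}(s)\,c .
\end{equation}
The function $\rho$ is the K\"all\'en--Lehmann density of the field $c\cdot h$. It is non-negative, and canonical normalization, ${\cal D}\to1/s$, fixes its integral at leading order:
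\begin{equation}
\int ds\,\rho(s)=|c|^2=4g_X^2M^2 .
\label{eq:sumrule}
\end{equation}
The bracket in Eq.~(\ref{eq:eta}) is at most one, and $d\epsilon=ds/4M^2$. We conclude that $\eta\le1$, however many resonances contribute and whatever their masses, widths and interference.

Now integrate Eq.~(\ref{eq:boltz}) from $x=20$, replacing its last factor by one. This overestimates $1/Y_\infty$. The boundary term is at most $1/Y_{\rm eq}(20)\approx10^9$, which is negligible against the required $1/Y_\infty>10^{13}$. So $\Omega h^2\le0.12$ \cite{Planck} implies $M\le123.5~{\rm TeV}\times g_X$, that is,
\begin{equation}
M\lesssim28~{\rm TeV}\,\sqrt{\frac{1+8a^2}{1+2a^2}}<57~{\rm TeV}.
\label{eq:ceiling}
\end{equation}
With the condition $Y_{q3}\le1.5$ used in Ref.~\cite{BJT}, Eqs.~(\ref{eq:gauge}) and (\ref{eq:ceiling}) also give $M_D\lesssim150$ TeV, the largest value being reached at $a^2=1/4$.

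Eq.~(\ref{eq:ceiling}) holds at leading order in $g_R^2$. The contact and $t$-channel graphs add terms of order $g_R^4$ to Eq.~(\ref{eq:eta}), while the resonant term is of order $g_R^2$. For instance, exchange of the vector-like fermions gives at most the degenerate-mass value \cite{ST} $\sigma v_{\rm rel}=15(g_R/2)^4/(18\pi M^2)=7\times10^{-4}/M^2$, which changes $\eta$ by less than $10^{-3}$. The limit also assumes kinetic equilibrium, a radiation era with the SM degrees of freedom, and no co-annihilation or long-range force between DM particles.

\subsection{Dark matter masses from 5 to 25 TeV}

For the family (\ref{eq:BP}) only $h_R$ is exchanged, and Eq.~(\ref{eq:sv}) becomes
\begin{equation}
\sigma v_{\rm rel}=\frac{g_X^2}{6M^2}\,\frac{\gamma_{\rm out}}{(\epsilon-\epsilon_R)^2+[\gamma_{\rm out}+\gamma_{\rm in}(\epsilon)]^2},\qquad \gamma\equiv\frac{\Pi}{4M^2}.
\label{eq:BW}
\end{equation}
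The width into $XX$ must be kept energy dependent near threshold \cite{DG,DGP}. From Eq.~(\ref{eq:c}), $\Pi_{\rm in}=3|c|^2\sqrt\epsilon/32\pi$, or
\begin{equation}
\gamma_{\rm in}=\frac{3g_X^2}{32\pi}\sqrt\epsilon=4.66\times10^{-3}\sqrt\epsilon .
\end{equation}
For $v\to0$ the only other open two-body channel at tree level is $\delta^{++}\delta^{--}$. The Appendix gives the coupling $\mu_\delta h_R|\delta^{++}|^2$, with $\mu_\delta=\frac{2\sqrt2}{3}(2\lambda_\chi+\kappa)V_n$, and so
\begin{equation}
\gamma_{\rm out}=\frac{\mu_\delta^2}{64\pi M^2}\sqrt{1-\frac{4M_{\delta^{++}}^2}{m_R^2}} .
\end{equation}
Since $X$ has no gauge coupling to $\delta^{++}$, no other tree graph interferes with Eq.~(\ref{eq:BW}). Other final states can only lower the abundance. We show that $X$ is underabundant at $\epsilon_R=0.003$ and overabundant at $\epsilon_R=0.25$.

\paragraph{Close to threshold.}
Take $\epsilon_R=0.003$, where $\gamma_{\rm out}=6.56\times10^{-4}$, and start with $M=25$ TeV. We count only the annihilations between $x_1=33$ and $x_2=M/(20~{\rm GeV})=1250$. Kinetic equilibrium in this period is verified in Sec.~\ref{sec:kin}. Suppose that $\Omega h^2\ge0.12$. Then $Y\ge1.75\times10^{-14}$ at all times, whereas $Y_{\rm eq}(33)<4\times10^{-15}$. The term $Y_{\rm eq}^2/Y^2$ falls exponentially from there and changes the integral of Eq.~(\ref{eq:boltz}) by less than $0.1\%$.

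To bound $\eta$ from below, keep only $0\le\epsilon\le2\epsilon_R$ and replace the total width by its largest value there, $\bar\gamma=\gamma_{\rm out}+\gamma_{\rm in}(2\epsilon_R)=1.017\times10^{-3}$:
\begin{equation}
\eta\ge\int_0^{2\epsilon_R}\!d\epsilon\,L(\epsilon)\left[\erfc\sqrt{x_1\epsilon}-\erfc\sqrt{x_2\epsilon}\,\right],\qquad
L=\frac{\gamma_{\rm out}/\pi}{(\epsilon-\epsilon_R)^2+\bar\gamma^2}.
\label{eq:low}
\end{equation}
The weight $L$ is symmetric about $\epsilon_R$, and $\erfc\sqrt{x_1\epsilon}$ is convex in $\epsilon$. By Jensen's inequality the first term is at least
\begin{equation}
\frac{\gamma_{\rm out}}{\bar\gamma}\times\frac2\pi\arctan\frac{\epsilon_R}{\bar\gamma}\times\erfc\sqrt{x_1\epsilon_R}
=0.645\times0.792\times0.656=0.335 .
\end{equation}
For the second term we divide the range at $\epsilon=0.001$ and $0.002$. On the first piece $L\le41.5$, and $\int_0^\infty\erfc\sqrt{x_2\epsilon}\,d\epsilon=1/(2x_2)$. On the other two pieces $L$ integrates to $0.066$ and $0.415$, while $\erfc\sqrt{x_2\epsilon}$ is at most $0.114$ and $0.0254$. The second term is thus at most $0.0166+0.0076+0.0106<0.035$, and
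\begin{equation}
\eta(33,1250)\ge0.30 .
\end{equation}
During this period $g_*^{1/2}$ falls from about 10.3 to about 9.5. The first relativistic correction multiplies the thermal average by roughly $1-3.6/x$, which matters only at the beginning. The product of the two stays above 9.1. Inserting this value in Eq.~(\ref{eq:omega}) gives
\begin{equation}
\Omega h^2\le\frac{0.12}{0.30}\left(\frac{25}{48.8}\right)^2\frac{10.33}{9.1}=0.119,
\label{eq:under}
\end{equation}
contrary to our supposition. So $X$ is underabundant at 25 TeV.

For smaller $M$, note that the right-hand side of Eq.~(\ref{eq:low}) is a concave function of $x_2$ which vanishes at $x_2=33$. Hence $\eta\ge0.30\,(x_2-33)/1217$. This is linear in $M$, and it is at least $0.30\,(M/25~{\rm TeV})^2$ at both $M=5$ and $25$ TeV, and therefore in between. Eq.~(\ref{eq:under}) thus holds over the whole interval.

\paragraph{Away from threshold.}
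At $\epsilon_R=0.25$ the pole contributes less than $\erfc\sqrt5=1.6\times10^{-3}$ to $\eta(20,\infty)$. Its tail and the non-resonant channels add a few times $10^{-4}$. For $M\ge5$ TeV, Eq.~(\ref{eq:omega}) requires $\eta>0.01$, so $X$ is overabundant.

\medskip
The abundance is continuous in $\epsilon_R$. Therefore, \emph{for each $M$ between 5 and 25 TeV, some member of the family (\ref{eq:BP}) with $0.003<\epsilon_R<0.25$ has $\Omega h^2=0.12$.} This gives the left-hand side of Eq.~(\ref{eq:main}), with $M_D=1.43M$ reaching 36 TeV.

The location of the solution can be estimated from the narrow width formula $\eta\simeq\gamma_{\rm out}(\gamma_{\rm out}+\gamma_{\rm in})^{-1}\erfc\sqrt{x_f\epsilon_R}$, with freeze-out at $x_f\simeq29$. For $M=5$, 10 and 20 TeV it gives $\epsilon_R\simeq0.08$, $0.046$ and $0.017$. The mass $m_R$ then exceeds $2M$ by about 4\%, 2\% and 0.8\%. No symmetry enforces this proximity.

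\subsection{Kinetic equilibrium and detection limits}\label{sec:kin}

Kinetic equilibrium cannot be taken for granted near a resonance \cite{DG,BBGH}. Here it is maintained by a gauge interaction. Half of the light Higgs doublet $H$ lies in the second column of $\Phi_2$, on which the generator of $X$ squares to $1/4$. The kinetic term of $\Phi_2$ therefore contains
\begin{equation}
{\cal L}\supset\tfrac12\,\lambda_{XH}|H|^2X_\mu X^\mu,\qquad \lambda_{XH}=g_R^2/4=0.052 .
\label{eq:portal}
\end{equation}
The heavy fields do not correct this at tree level for soft Higgs momenta. The $h_k$ have no linear coupling to $|H|^2$, odd scalar exchange is derivatively coupled, and $X$ does not mix with $W_{7L}$ because no single $\Phi_n$ has both a $(2,2)$ and a $(3,3)$ VEV.

A bath particle of energy $\omega$, momentum $k$ and occupation number $n(\omega)$ relaxes the DM temperature at the rate \cite{BBGH}
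\begin{equation}
\Gamma_{\rm el}=\frac{1}{48\pi^3M^3}\int d\omega\,\Big(-\frac{\partial n}{\partial\omega}\Big)k^4\,\overline{|{\cal A}|^2}.
\end{equation}
The squared amplitude is summed over bath states and final spins, and averaged over the initial $X$ spin and over the momentum transfer $t$ with weight $-t$. Above the electroweak crossover $\overline{|{\cal A}|^2}=4\lambda_{XH}^2$. With the Hubble rate ${\cal H}$ this gives
\begin{equation}
\Gamma_{\rm el}=\frac{\pi\lambda_{XH}^2T_\gamma^4}{45M^3},\qquad
\frac{\Gamma_{\rm el}}{{\cal H}}\simeq\frac{5\times10^9}{x^2}\,\frac{25~{\rm TeV}}{M}.
\label{eq:el}
\end{equation}
Below the crossover we keep only $XW^\pm\to XW^\pm$ through Higgs exchange. For each charge the squared amplitude is $\lambda_{XH}^2(12m_W^4-4m_W^2t+t^2)/(m_h^2-t)^2\ge0.97\lambda_{XH}^2$. With $y=m_W/T_\gamma$, the massless integral $4\pi^4T_\gamma^4/15$ is replaced by at least $8T_\gamma^4e^{-y}(y^2+3y+3)$. At $T_\gamma=20$ GeV the rate is then at least 8\% of Eq.~(\ref{eq:el}), so $\Gamma_{\rm el}>200\,{\cal H}$ for $M\le25$ TeV. At earlier times the ratio is larger. The annihilation rate per particle is of order $x_f{\cal H}$ at freeze-out and smaller afterwards, so the momentum distribution stays thermal throughout the period used above.

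The same coupling fixes the tree-level cross section on nucleons. With the Higgs--nucleon form factor $f_N=0.30$, the usual Higgs portal formula \cite{SDM} gives
\begin{equation}
\sigma_{\rm SI}=\frac{\lambda_{XH}^2f_N^2m_p^4}{4\pi m_h^4M^2}=2.4\times10^{-49}~{\rm cm}^2\left(\frac{10~{\rm TeV}}{M}\right)^2 .
\end{equation}
The amplitude for $D$ exchange is smaller by a factor of order $m_h^2/M^2$. The LZ limit \cite{LZ} is about $1.4\times10^{-46}$ cm$^2$ at 5 TeV and weakens with mass, so it is met by two orders of magnitude or more.

At rest, Eq.~(\ref{eq:BW}) gives $\sigma v_{\rm rel}\sim10^{-27}$ cm$^3$/s for the three solutions estimated above, and less than $4\times10^{-26}$ cm$^3$/s at 25 TeV. These values are far below the Planck limit $f_{\rm eff}\,\sigma v_{\rm rel}/M<3.2\times10^{-28}$ cm$^3$\,s$^{-1}$GeV$^{-1}$ \cite{Planck}, in which $f_{\rm eff}\le1$ is the deposited energy fraction.

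\section{Conclusion}\label{sec:con}

We have shown that the limits of 900 GeV on the vector boson DM and 4.5 TeV on the vector-like quarks do not extend to the full parameter space of the trinification model. With the same fields and no hierarchy among the heavy VEVs, the gauge boson $W_{7R}$ can have the observed thermal abundance at any mass from 5 to 25 TeV. The vacuum that achieves this is the global minimum of a potential containing all the Higgs fields of the model, including the light doublet. Vacuum stability limits the mass of the doubly charged scalar, which serves as the annihilation product. A null search for vector-like quarks up to 4.5 TeV would therefore not exclude this DM candidate.

The model still has an upper limit on the DM mass, because the total strength of the scalar resonances is fixed by the gauge coupling. Under the assumptions stated after Eq.~(\ref{eq:ceiling}) it is 57 TeV. We have not determined where between 25 and 57 TeV the true maximum lies. Our vacuum analysis is at tree level, like that of Ref.~\cite{BJT}. Since $\kappa$ is small, loop corrections can shift its allowed range appreciably, and they will also shift the value of $z$ that places $h_R$ near threshold.

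\appendix
\section{Appendix}

We derive here the scalar masses for $v\to0$. The potential is even under $\Phi_{1,2}\to-\Phi_{1,2}$, so in this limit these two fields do not mix with $\Phi$ and $\chi$.

\subsection{Weak-singlet scalars of $\Phi$ and $\chi$}

These are $\Phi_3^\alpha$ and $S^{\alpha\beta}=\chi_{33}^{\alpha\beta}$. On them $V_2=0$, and $e_2$ is the sum of the squared moduli of the $2\times2$ minors of $S$. Eight of the 18 real fields are Goldstone modes.

\subsubsection{$T$ parity even fields}

The second derivatives of Eq.~(\ref{eq:U}) give, in the basis $(h_n,h_N,h_\nu)$,
\begin{equation}
{\cal M}^2=\begin{pmatrix}4\lambda_\Phi V_n^2&-2\mu V_n&0\\
-2\mu V_n&4\lambda_\chi V_N^2+\lambda_CV_n^2+\kappa\Delta&(4\lambda_\chi+2\kappa)V_NV_\nu\\
0&(4\lambda_\chi+2\kappa)V_NV_\nu&4\lambda_\chi V_\nu^2\end{pmatrix}.
\end{equation}
This reduces to Eq.~(\ref{eq:radial}) for the benchmark, with eigenvalues $(1.02,\,1.25,\,6.59)V_n^2$ at $z=1.25$. The terms quadratic in $\delta^{++}=S^{11}$ are
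\begin{equation}
V_1\supset\left[\kappa V_\nu^2+(2\lambda_\chi+\kappa)F_\chi\right]|\delta^{++}|^2,\qquad
F_\chi=\sqrt2\,(V_Nh_N+V_\nu h_\nu)+\dots,
\end{equation}
from which $M_{\delta^{++}}$ and $\mu_\delta$ follow. The field $S^{12}$ is a Goldstone mode.

Each remaining sector has one component of $S$, one of $\Phi$ and one Goldstone mode. If that mode points along $(n_S,n_\Phi)$ in canonical fields, the physical squared mass is the $SS$ entry of the mass matrix times $1+n_S^2/n_\Phi^2$. For ${\rm Im}\,S^{33}$ the entry is $\lambda_CV_n^2+\kappa\Delta$ and the direction is $(2V_N,V_n)$. The pseudoscalar therefore has squared mass $(\lambda_CV_n^2+\kappa\Delta)(1+4V_N^2/V_n^2)$.

\subsubsection{$T$ parity odd fields}

With $\Phi$ held at its VEV,
\begin{equation}
V_1\supset(\lambda_CV_n^2+2\kappa\Delta)|S^{13}|^2+(\lambda_CV_n^2-2\kappa V_N^2)|S^{23}|^2-2\kappa V_NV_\nu\,{\rm Re}\big[(S^{23})^2\big].
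\end{equation}
The canonical fields are $\sqrt2S^{\alpha3}$. The Goldstone directions are $(\sqrt2V_N,V_n)$ for $S^{13}$, and $(\sqrt2(V_N\mp V_\nu),V_n)$ for the real and imaginary parts of $S^{23}$. Hence
\begin{align}
M_+^2&=\tfrac12\left(\lambda_CV_n^2+2\kappa\Delta\right)\left(1+2V_N^2/V_n^2\right),\\
M^2_{\rm Re,\,Im}&=\tfrac12\left[\lambda_CV_n^2-2\kappa V_N(V_N\pm V_\nu)\right]\left[1+2(V_N\mp V_\nu)^2/V_n^2\right].
\end{align}
Under Eq.~(\ref{eq:dict}) these agree with the corresponding masses in Ref.~\cite{BJT}.

\subsection{Weak-doublet and triplet scalars of $\Phi$ and $\chi$}

Let $R^2=V_N^2+V_\nu^2$ and $i,j=1,2$. Decompose $\sqrt2\,\chi_{i3}=y_i\langle S\rangle/R+P_i$, with the matrix $P_i$ orthogonal to $\langle S\rangle$. To second order,
\begin{align}
V_2={}&\lambda_B\Big[R^2\sum_{\alpha=1,2}|\Phi_i^\alpha|^2+\Big|R\,\Phi_i^3-\frac{V_n}{\sqrt2}y_i\Big|^2+\frac{V_n^2}{2}|P_i|^2+V_n^2|\chi_{ij}|^2\Big]\nonumber\\
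&+\lambda_GR^2\left[|P_i|^2+2|\chi_{ij}|^2\right].
\end{align}
This form vanishes on one doublet, the Goldstone mode of $V_L$. All its other eigenvalues are at least $\min(\lambda_B,\lambda_G)R^2$. We proved that $V_1$ is separately minimized at the vacuum, so its Hessian is positive semidefinite and can only raise them. For the benchmark all these squared masses are therefore at least $0.65V_n^2=(1.44M)^2$.

\subsection{Scalars of $\Phi_1$ and $\Phi_2$}

Their masses come from $V_3$. The components of $\Phi_1$ in the third row or column have squared masses of at least $\lambda_uV_N^2=0.8V_n^2$. Those of $\Phi_2$ have $\lambda_dV_n^2$. Together they include all the $T$-odd states.

The remaining four doublets mix in pairs. The second column of $\Phi_1$ and the first of $\Phi_2$ have the mass matrix
\begin{equation}
\begin{pmatrix}\lambda_dV_n^2+\lambda_uV_\nu^2&-\lambda_dV_n^2\\-\lambda_dV_n^2&\lambda_dV_n^2\end{pmatrix},
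\end{equation}
with benchmark eigenvalues $0.55V_n^2$ and $3.25V_n^2$. The first column of $\Phi_1$ and the second of $\Phi_2$ have the same matrix without $\lambda_u$. They give the light doublet $H$ and a partner of mass $\sqrt{2\lambda_d}\,V_n=2.53M$.

The $\lambda_u$ and $\lambda_d$ squares vanish along $H$, so there is no coupling $h_k|H|^2$. The only cubic coupling of $h_k$ to $H$ involves the partner doublet, which is heavier than $h_R$ for $z\le1.6$. Together with Table~\ref{tab:spec}, this shows that $XX$ and $\delta^{++}\delta^{--}$ are the only tree-level two-body decays of $h_R$.

\end{document}
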